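# Independent and minimum-fluence control of any number of overlapping soliton imprints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the inverse problem of moving $N$ soliton imprints stored in a $\Lambda$ medium to prescribed locations and phases. The imprints must have distinct spectral parameters, but they may overlap, and the inhomogeneous line shape is arbitrary. We show that every pulse sequence that performs such a task, solitonic or not, solves a scalar interpolation problem. It follows that all imprints can be moved, rephased and retrieved independently. We characterize the tasks that control pulses can perform alone and find the least fluence that any task requires. A generic task takes exactly $N$ auxiliary solitons. The fluence bound remains valid in a finite medium up to an exponentially small correction.

## I. Introduction

Solitons entered resonant optics with the self-induced transparency of McCall and Hahn [1], in which a $2\pi$ pulse returns to a two-level medium all the energy that it borrows. A second ground state gives the pulse another option, which is to stop and leave a record of itself in the ground-state coherence. For weak signals this kind of storage is linear, and its optimization is well understood [2]. For short intense pulses it is nonlinear, and exact results rest on the integrability of the Maxwell-Bloch equations for a $\Lambda$ system [3,4]. Inverse scattering [5] and multisoliton solutions [6] are available for these equations.

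Rybin, Vadeiko and Bishop found where a single soliton stops under a control field of general shape, and related that location to the scattering data of the field [7]. Beeker *et al.* studied the trapping of several solitons numerically [8]. Groves, Clader and Eberly showed that a $2\pi$ control pulse moves a stored imprint forward [9], and this scheme was later tested in finite media and extended to vector solitons [10]. The closest work to ours is that of Gutiérrez-Cuevas and Eberly [11]. They found that a signal soliton moves an imprint backward, and they stored and displaced two imprints under the condition that these be well separated.

In these studies the pulses are chosen first and their effect is then computed. A memory poses the opposite problem. Each pulse acts on all the imprints at once, so it is not evident which rearrangements are possible or what they cost. Here we answer both questions for any number of imprints, with no assumption on their separation. The central result is the displacement rule, Eq. (20), which holds for pulses of arbitrary shape. From it we obtain complete controllability, the limits of control pulses acting alone, the number of solitons needed, and the minimum fluence, Eq. (24).

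The Darboux formulas that we use are standard [3,4,12]. So is the interpolation theory, which goes back to Pick and Takagi [13–15]. Scattering data have also been used to design minimum-energy pulses in magnetic resonance [16], where the medium does not act back on the field. Our contribution is the reduction of the nonlinear memory problem to interpolation, and the consequences drawn from it.

## II. Theoretical framework

We use the model of Ref. [11]. A signal field drives the 1-3 transition and a control field drives the 2-3 transition. The fields are in two-photon resonance and share the coupling parameter $\mu$. The rotating wave and slowly varying envelope approximations are made, and relaxation is neglected. We allow the one-photon detuning $\Delta$ to have any probability distribution, whose average is written $\langle\cdot\rangle$.

Let $T=t-x/c$, $Z=x$ and $\Pi_k=|k\rangle\langle k|$, and collect the Rabi frequencies in

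$$
\Omega=(\Omega_{13},\Omega_{23}),\qquad Q=\begin{pmatrix}0&\Omega^\dagger\\ \Omega&0\end{pmatrix}. \tag{1}
$$

The Maxwell-Bloch equations are

$$
\partial_T\rho=\left[\tfrac i2Q-i\Delta\Pi_3,\rho\right],\qquad \partial_ZQ=i\mu[\Pi_3,\langle\rho\rangle]. \tag{2}
$$

They imply the compatibility of the Lax equations $\partial_T\psi=U\psi$ and $\partial_Z\psi=V\psi$, where

$$
U=\frac i2Q-z\Pi_3,\qquad V=-\frac\mu2\left\langle\frac{\rho}{z-i\Delta}\right\rangle . \tag{3}
$$

The spectral parameter is related to that of Ref. [11] by $z=i\lambda$. Unless stated otherwise, $\operatorname{Re}z>0$. For a medium in state $|1\rangle$ we have $V=-\gamma\Pi_1$, with

$$
\gamma(z)=\frac\mu2\left\langle\frac1{z-i\Delta}\right\rangle,\qquad \operatorname{Re}\gamma(z)>0. \tag{4}
$$

By an *operation* we mean a classical solution of Eqs. (2) with two properties. At each $Z$, the field $\Omega$ is integrable and square integrable in $T$. As $T\to\pm\infty$, $\rho$ tends to states $\rho^\pm(Z,\Delta)$ with no excited population. The medium is infinite except in Sec. VI C. The cost of an operation is its *fluence*,

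$$
\mathcal E=\int_{-\infty}^{\infty}\left(|\Omega_{13}|^2+|\Omega_{23}|^2\right)dT, \tag{5}
$$

which is proportional to the number of photons per unit area.

## III. Solution method

### A. Darboux transformation

For $\operatorname{Re}\zeta>0$ define

$$
b_\zeta(z)=\frac{z-\zeta}{z+\zeta^*}. \tag{6}
$$

A finite product of such factors will be called a Blaschke product, and the number of factors is its degree. Take distinct points $z_1,\dots,z_N$, put $B=\prod_jb_{z_j}$, and for nonzero vectors $\varphi_j$ let

$$
D(z)=I-\sum_{j,k}\frac{\varphi_j(G^{-1})_{jk}\varphi_k^\dagger}{z+z_k^*},\qquad G_{jk}=\frac{\varphi_j^\dagger\varphi_k}{z_j^*+z_k}. \tag{7}
$$

The matrix $G$ is positive definite, being the Gram matrix of the functions $\varphi_je^{-z_jt}$ on $t>0$. Thus $D$ is a smooth function of the directions of the $\varphi_j$, and it does not depend on their lengths or phases.

We recall the properties of this matrix [3,4,12]. It is a product of $N$ factors $I+(b_{z_j}-1)\Pi^{(j)}$, which may be applied in any order. Here $\Pi^{(j)}$ is the orthogonal projector onto the image of $\varphi_j$ under the preceding factors evaluated at $z_j$. Hence $D$ is unitary on the imaginary axis, and

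$$
\|D\|\le1,\quad \|D^{-1}\|\le\frac1{|B|},\quad \det D=B,\quad \ker D(z_j)=\mathbb C\varphi_j. \tag{8}
$$

Write $D=I-X/z+O(z^{-2})$, where $X$ is Hermitian. If each $\varphi_j$ solves the Lax equations of a seed $(Q,\rho)$ at $z=z_j$, then

$$
\tilde Q=Q+2i[\Pi_3,X],\qquad \tilde\rho=D(i\Delta)\,\rho\,D(i\Delta)^\dagger \tag{9}
$$

is a new solution of Eqs. (2), whose Lax equations are solved by $D\psi$. This holds for any line shape. Indeed, $D(z_j)\varphi_j=0$ and its adjoint cancel the poles of $(\partial_TD+DU)D^{-1}$ and $(\partial_ZD+DV)D^{-1}$ at $z_j$ and $-z_j^*$. These two matrices then differ from the Lax pair of Eq. (9) by rational functions that have no poles and vanish at infinity.

### B. Transfer matrix

We now attach a $2\times2$ matrix to an arbitrary operation. Split $\psi=(g,h)$ into ground-state and excited-state parts, so that

$$
\partial_Tg=\tfrac i2\Omega^\dagger h,\qquad \partial_Th=\tfrac i2\Omega g-zh. \tag{10}
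$$

Since $\partial_T|\psi|^2=-2\operatorname{Re}z\,|h|^2$, the propagator $K(T,T')$ is a contraction for $T\ge T'$. By Duhamel's formula, a change $\delta\Omega$ alters it by at most $\frac12\int|\delta\Omega|\,dT$.

For a field of compact support, $h$ decays freely before and after the pulse. Then $K(T,-\infty)$ exists and $K(\infty,-\infty)=A\oplus0$. By the Duhamel estimate the same is true for every integrable field. The *transfer matrix* $A(Z,z)$ is analytic in $z$ and satisfies $\|A\|\le1$.

The fluence can be read from $A$ at large real $z$. The solution that starts from $(v,0)$ has $h=\frac{i}{2z}k_z*(\Omega g)$, where $k_z(T)=ze^{-zT}$ for $T>0$ and is zero otherwise. Because $|g|\le|v|$, Young's inequality gives $\|h\|_2\le\|\Omega\|_2|v|/2z$, and hence $\sup|g-v|\le\|\Omega\|_2^2|v|/4z$. The first of Eqs. (10) gives

$$
4z(v-Av)=\int\Omega^\dagger\,[k_z*(\Omega g)]\,dT .
$$

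The kernel $k_z$ is an approximate identity in $L^2$, so

$$
\lim_{z\to+\infty}4z\,[I-A(Z,z)]=\int\Omega^\dagger\Omega\,dT. \tag{11}
$$

Finally, let $\Phi(Z;T)$ be the propagator of the second Lax equation from $0$ to $Z$. Compatibility means that $K(T,T')|_Z\,\Phi(Z;T')=\Phi(Z;T)\,K(T,T')|_0$. Since $\|V\|\le\mu/(2\operatorname{Re}z)$, dominated convergence allows us to send $T\to\infty$ and $T'\to-\infty$. We obtain

$$
A(Z,z)\,\Phi^-(Z,z)=\Phi^+(Z,z)\,A(0,z), \tag{12}
$$

where $\Phi^\pm$ are the ground-state blocks of the propagators built from $\rho^\pm$.

### C. Interpolation with least fluence

Equation (11) suggests the following definition. Let $\mathcal S$ be the set of analytic functions on $\operatorname{Re}z>0$ with $|f|\le1$ for which

$$
\mathcal E(f)=\lim_{z\to+\infty}4z\,[1-f(z)]
$$

exists and is real. Each factor $b_\zeta$ of a Blaschke product contributes $8\operatorname{Re}\zeta$. This is the fluence of a sech soliton of duration $1/\operatorname{Re}\zeta$.

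We need the least $\mathcal E(f)$ compatible with given values $f(z_j)=u_j$. This is a Pick problem with one boundary node (compare Ref. [14]), and we derive its solution in the form required here. Pick's theorem [13] states that for an analytic $f$ with $|f|\le1$, and any nodes, the matrix

$$
P(u)_{jk}=\frac{1-u_ju_k^*}{z_j+z_k^*} \tag{13}
$$

is positive semidefinite. Add a real node, multiply its row and column by its value, and send it to $+\infty$. With $\mathbf 1=(1,\dots,1)^T$, the result is

$$
\begin{pmatrix}P(u)&\mathbf 1-u\\(\mathbf 1-u)^\dagger&\mathcal E(f)/4\end{pmatrix}\ge0. \tag{14}
$$

This is equivalent to $\mathcal E(f)\ge F(u)$, where

$$
F(u)=4y^\dagger P(u)\,y,\qquad P(u)\,y=\mathbf 1-u. \tag{15}
$$

We set $F=\infty$ if $P(u)$ is not positive semidefinite or if no such $y$ exists.

The bound is attained whenever it is finite. To see this, write $P_{jk}=\xi_k^\dagger\xi_j$ with vectors $\xi_j$ that span $\mathbb C^r$, $r\le N$. Put $\beta=\sum_ky_k^*\xi_k$ and $\eta_j=\beta-z_j\xi_j$. Then $\beta^\dagger\xi_j=1-u_j$, and

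$$
\xi_k^\dagger\eta_j+\eta_k^\dagger\xi_j=(1-u_j)(1-u_k^*)=\xi_k^\dagger\beta\beta^\dagger\xi_j .
$$

This identity shows that every linear relation among the $\xi_j$ also holds among the $\eta_j$. Therefore $R\xi_j=\eta_j$ defines a matrix, and it satisfies $R+R^\dagger=\beta\beta^\dagger$. Its eigenvalues have nonnegative real part, so

$$
f(z)=1-\beta^\dagger(z+R)^{-1}\beta=\frac{\det(z-R^\dagger)}{\det(z+R)}
$$

is a Blaschke product of degree at most $N$. Since $(z_j+R)\xi_j=\beta$, it has $f(z_j)=u_j$. Also $\mathcal E(f)=4\beta^\dagger\beta=F(u)$.

This minimal interpolant is unique. If $\mathcal E(f)=F(u)$, then $(y,-1)$ is a null vector of the matrix (14). By positivity it remains one, padded with a zero, when another node $z$ is included. The new row reads $f=n/m$, where

$$
n(z)=1-\sum_k\frac{y_k}{z+z_k^*},\qquad m(z)=1-\sum_k\frac{u_k^*y_k}{z+z_k^*}. \tag{16}
$$

We will use three properties of $F$.

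1. Its sublevel sets are compact, because Eq. (14) is a closed condition that forces $|u_j|\le1$.
2. It is smooth wherever $P(u)>0$, in particular near $u=0$. The minimal interpolant at $u=0$ is $B$, so $F(0)=8\sum_j\operatorname{Re}z_j$.
3. It is strictly convex where it is finite. Convexity holds because $\mathcal S$ is convex and $\mathcal E$ is affine. Equality would make a proper convex combination of two different Blaschke products a minimal interpolant. Such a combination does not have unit modulus on the whole imaginary axis.

## IV. Multiple imprint storage

Take the seed $Q=0$, $\rho=\Pi_1$, and the vectors

$$
\varphi_j=\left(e^{-\gamma_jZ},\ \alpha_j,\ \chi_je^{-z_jT}\right)^T,\qquad \gamma_j=\gamma(z_j),
$$

with nonzero constants $\alpha_j$ and $\chi_j$. This is the superposition of $N$ of the type 1 solutions of Ref. [11]. A resonant pulse of duration $\tau_j$ has $z_j=1/\tau_j$, and an imaginary part of $z_j$ describes a shifted carrier.

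As $T\to-\infty$ all the $\varphi_j$ align with $|3\rangle$, so the medium starts in $|1\rangle$. As $T\to\infty$ they tend to $(v_j,0)$, where $v_j(Z)=(e^{-\gamma_jZ},\alpha_j)^T$. Let $D_\alpha(Z,z)$ be the $2\times2$ matrix (7) built from the $v_j$. The stored state is

$$
\rho_\alpha(Z,\Delta)=D_\alpha(Z,i\Delta)\,\Pi_1\,D_\alpha(Z,i\Delta)^\dagger. \tag{17}
$$

We call it a *register*. It is exact for any overlap, and it does not depend on the $\chi_j$, which fix the order of arrival.

Two facts about it will be needed. Setting all $\chi_j=0$ shows that $D_\alpha e^{-\gamma Z\Pi_1}$ solves the second Lax equation for $\rho_\alpha$. Also, with $\kappa_j=\operatorname{Re}\gamma_j$ and $\kappa=\min_j\kappa_j$, the alignment of the $v_j$ with $|1\rangle$ gives

$$
D_\alpha=\operatorname{diag}(B,1)+O(e^{\kappa Z}),\qquad Z\to-\infty. \tag{18}
$$

A lone imprint has $\rho_{22}\propto\operatorname{sech}^2[\kappa_j(Z-x_j^0)]$, where $\kappa_jx_j^0=-\ln|\alpha_j|$. The phase of its coherence is set by $\arg\alpha_j$.

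Suppose now that there are $N$ imprints and the $x_j^0$ are far apart. Near imprint $j$, up to exponentially small errors, $v_k$ points along $|2\rangle$ if imprint $k$ is on the left and along $|1\rangle$ if it is on the right. We apply these diagonal Darboux factors first. What remains is a lone imprint with parameter $\alpha_j\prod_{k\ne j}b_{z_k}(z_j)^{\sigma_{jk}}$, where $\sigma_{jk}=\operatorname{sgn}(x_j^0-x_k^0)$. Its location is

$$
\kappa_jx_j=-\ln|\alpha_j|+\sum_{k\ne j}\sigma_{jk}\delta_{jk},\qquad \delta_{jk}=\ln\left|\frac{z_j+z_k^*}{z_j-z_k}\right|.
$$

This is the usual pairwise addition of soliton shifts, and it supplies the extension to many imprints asked for in Ref. [11]. Separation is not used in any proof below.

## V. Multiple imprint control

### A. Displacement rule

A *task* consists of turning $\rho_\alpha$ into $\rho_{\alpha'}$, where $\alpha_j'=w_j\alpha_j$ and $w\in\mathbb C^N$. It shifts $x_j^0$ by $d_j=-\kappa_j^{-1}\ln|w_j|$ and the phase of $\alpha_j$ by $\arg w_j$. The value $w_j=0$ is allowed and removes imprint $j$.

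Consider any operation with $\rho^-=\rho_\alpha$ and $\rho^+=\rho_{\alpha'}$. By Eq. (12), for $z\ne z_1,\dots,z_N$ there is a $Z$-independent matrix $C(z)$ such that $AD_\alpha e^{-\gamma Z\Pi_1}=D_{\alpha'}e^{-\gamma Z\Pi_1}C$. Equivalently,

$$
D_{\alpha'}^{-1}AD_\alpha=\begin{pmatrix}C_{11}&C_{12}e^{-\gamma Z}\\C_{21}e^{\gamma Z}&C_{22}\end{pmatrix}. \tag{19}
$$

The left side has norm at most $1/|B(z)|$ for all $Z$, while $\operatorname{Re}\gamma>0$. Hence $C_{12}=C_{21}=0$, and we write $C=\operatorname{diag}(f_s,f_c)$.

Equation (18) shows that $A\to C$ as $Z\to-\infty$. Thus $f_s$ and $f_c$ are bounded by one, and they extend analytically to the points $z_j$. Expanding Eq. (19) at large $z$ and using Eq. (11), we find

$$
\operatorname{diag}\big(\mathcal E(f_s),\mathcal E(f_c)\big)=\int\Omega^\dagger\Omega\,dT+4(X_\alpha-X_{\alpha'}).
$$

The last term vanishes as $Z\to-\infty$, and it is traceless because $\det D_\alpha=\det D_{\alpha'}$. So both functions belong to $\mathcal S$, and $\mathcal E(f_s)$ and $\mathcal E(f_c)$ are the incident signal and control fluences. Their sum is the total fluence at every $Z$.

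Now evaluate $AD_\alpha=D_{\alpha'}C$ at $z_j$ and apply it to $v_j$. The left side vanishes. By Eq. (8), $C(z_j)v_j$ must be a multiple of $v_j'=(e^{-\gamma_jZ},\alpha_j')^T$. Comparing components gives the displacement rule.

*Every operation that performs the task $w$ determines two functions $f_s,f_c\in\mathcal S$ such that*

$$
\boxed{\,f_c(z_j)=w_j\,f_s(z_j)\quad(j=1,\dots,N),\qquad \mathcal E=\mathcal E(f_s)+\mathcal E(f_c).\,} \tag{20}
$$

Neither the initial locations of the imprints nor the line shape appears in this rule.

### B. Construction of the pulses

We call an operation *regular* if $f_s(z_j)\ne0$ for all $j$, so that $f_s$ and $f_c$ determine $w$. To construct regular operations, we first build a seed in a medium without imprints and then insert the register.

The seed must be an operation with $\rho^\pm=\Pi_1$ and $A=\operatorname{diag}(f_s,f_c)$. One example is a control pulse of any admissible shape, which does not interact with atoms in $|1\rangle$ and has $f_s=1$. For one imprint this is the background used in Ref. [7].

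A seed also exists for any two Blaschke products without common zeros. When the zeros $\zeta$ are simple, it is given by Eq. (7) with the vector $(0,1,e^{-\zeta T})^T$ for each zero of $f_c$ and $(e^{-\gamma(\zeta)Z},0,e^{-\zeta T})^T$ for each zero of $f_s$. These are control and signal solitons, respectively.

The following induction proves existence and covers multiple zeros. Start from $Q=0$. Suppose that the $k$th diagonal entry of $A$ is to be multiplied by $b_\zeta$, while the other entry does not vanish at $\zeta$.

Levinson's theorem [17] states that an integrable perturbation of a constant diagonal system has, at either end, a basis of solutions asymptotic to the unperturbed ones. We apply it to Eqs. (10) at $z=\zeta$ and $Z=0$. Every solution $\varphi$ tends to some $(g_+,0)$ as $T\to\infty$, and every $g_+$ occurs. As $T\to-\infty$, $e^{\zeta T}\varphi\to(0,h_-)$. The solutions with $h_-=0$ are exactly those that start from some $(v,0)$, and they have $g_+=A(\zeta)v$.

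There is a solution with $g_+=|k\rangle$ and $h_-\ne0$. If $A(\zeta)$ is invertible, take any solution with $h_-\neq0$ and adjust $g_+$ by adding one with $h_-=0$. Otherwise $|k\rangle$ is outside the range of $A(\zeta)$, and $h_-\ne0$ is automatic.

Continue this solution in $Z$. Since $\Phi(Z;T)$ becomes diagonal as $T\to\pm\infty$, the direction of $\varphi$ goes from $|3\rangle$ to $|k\rangle$ at every $Z$. The one-fold Darboux transformation therefore preserves $\rho^\pm=\Pi_1$. The new propagator is $D(T)K(T,T')D(T')^{-1}$, so $A_{kk}$ is multiplied by $b_\zeta$.

The added field is bounded by $4\operatorname{Re}\zeta\,|g||h|/|\varphi|^2$. By Eqs. (10), both $h$ for $T>0$ and $e^{\zeta T}g$ for $T<0$ are bounded by a multiple of $e^{-\operatorname{Re}\zeta|T|}$ plus a multiple of the convolution of this exponential with $|\Omega|$. The new field is thus integrable and square integrable, which completes the induction.

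Now take any seed with all $f_s(z_j)\ne0$ and apply Eq. (9) with

$$
\varphi_j(T,Z)=K(T,-\infty)\big|_{Z,\,z_j}\begin{pmatrix}v_j(Z)\\0\end{pmatrix}. \tag{21}
$$

These vectors solve both Lax equations, by the limit $T'\to-\infty$ of the compatibility relation in Sec. III B. They go from $(v_j,0)$ to $(f_s(z_j)v_j',0)$, where $w_j=f_c(z_j)/f_s(z_j)$. Hence $D$ goes from $D_\alpha\oplus1$ to $D_{\alpha'}\oplus1$, and the medium goes from $\rho_\alpha$ to $\rho_{\alpha'}$.

At fixed $Z$ the $\varphi_j$ are bounded and stay away from zero. Their third components are integrable and square integrable, and so are the new fields. The result is an operation with transfer matrix $D_{\alpha'}\operatorname{diag}(f_s,f_c)D_\alpha^{-1}$, so it has the same $f_s$ and $f_c$ as the seed.

The incident pulses require no knowledge of the stored data. The vector $e^{\gamma_jZ}\varphi_j$ has norm at least $|f_s(z_j)|$, and it differs from its value at $\alpha_j=0$ by at most $|\alpha_j|e^{\kappa_jZ}$. As $Z\to-\infty$ the fields are therefore independent of $\alpha$ up to $O(e^{\kappa Z})$, uniformly in $T$.

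Given any $w$, choose $\epsilon>0$ so small that $F(\epsilon\mathbf 1)$ and $F(\epsilon w)$ are finite. Take the corresponding minimal interpolants as $f_s$ and $f_c$, and cancel their common factors. We conclude the following.

*Every pair of Blaschke products without common zeros that obeys $f_c(z_j)=w_jf_s(z_j)$ is realized by a regular operation. In particular, every task can be performed exactly with at most $N$ signal solitons and $N$ control solitons.*

This includes reordering the imprints and retrieving any subset of them. Let $B_0$ be the product of the $b_{z_j}$ for which $w_j=0$. As $Z\to+\infty$ we have $D_\alpha\to\operatorname{diag}(1,B)$ and $D_{\alpha'}\to\operatorname{diag}(B_0,B/B_0)$. Thus $A\to\operatorname{diag}(f_sB_0,f_c/B_0)$, and the removed imprints leave as solitons of the signal field.

The forward and backward shifts of Refs. [9,11] are the cases $(f_s,f_c)=(1,b_{1/\tau})$ and $(b_{1/\tau},1)$. Since $b_{1/\tau}(1/\tau_j)=(\tau-\tau_j)/(\tau+\tau_j)$, Eq. (20) also reproduces the $\pi$ phase shift found there for $\tau<\tau_j$.

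### C. Control pulses alone

If no signal light is incident, then $\mathcal E(f_s)=0$, and Eq. (14) forces $f_s=1$. The rule reduces to $f_c(z_j)=w_j$, and Secs. III C and V B give a complete answer.

*Control pulses alone can perform the task $w$ if and only if $P(w)\ge0$ and $\mathbf 1-w$ lies in the range of $P(w)$. The least fluence among pulses of all shapes is $F(w)$, and it is attained by at most $N$ control solitons.* When $P(w)$ is invertible, this fluence is

$$
F(w)=4(\mathbf 1-w)^\dagger P(w)^{-1}(\mathbf 1-w). \tag{22}
$$

For example, a rigid translation of the whole pattern by $d>0$ has $w_j=e^{-\gamma_jd}$. It is always possible with control pulses, because $e^{-\gamma(z)d}$ belongs to $\mathcal S$.

Independent addressing is not possible with them. By the maximum principle, a nonzero control pulse gives $d_j>0$ for every $j$. More precisely, the $2\times2$ minors of $P(w)$ give $|w_j-w_k|/|1-w_jw_k^*|\le e^{-\delta_{jk}}$. The left side does not increase when $w_j$ and $w_k$ are replaced by their moduli. For resonant imprints this yields

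$$
\frac{\tanh(\kappa_jd_j/2)}{\tanh(\kappa_kd_k/2)}\le\max\left(\frac{\tau_j}{\tau_k},\frac{\tau_k}{\tau_j}\right). \tag{23}
$$

No shaping of the control pulse can evade this limit on selectivity. It is reached by a single sech pulse, longer than both stored pulses if $\tau_j>\tau_k$ and shorter than both otherwise.

### D. Number of solitons

We next count the solitons in a regular operation for which $f_c$ and $f_s$ are Blaschke products, of degrees $n_c$ and $n_s$. The identity

$$
\frac{1-b_\zeta(z)b_\zeta(z')^*}{z+z'^*}=\frac{2\operatorname{Re}\zeta}{(z+\zeta^*)(z'^*+\zeta)}
$$

shows, by telescoping, that the rank of the Pick matrix of a Blaschke product is at most its degree. Put $u_j=f_s(z_j)$ and let $wu$ denote the entrywise product. Then

$$
\operatorname{diag}(u)\,P(w)\operatorname{diag}(u)^\dagger=P(wu)-P(u).
$$

The two matrices on the right are positive semidefinite, of ranks at most $n_c$ and $n_s$. If $P(w)$ has $\nu_+$ positive and $\nu_-$ negative eigenvalues, it follows that $n_c\ge\nu_+$ and $n_s\ge\nu_-$.

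As in Takagi's problem [15], these bounds are generically attained. Suppose that $P(w)$ is invertible. Define $n$ and $m$ by Eq. (16), with $u=w$ and $y=P(w)^{-1}(\mathbf 1-w)$. The equation for $y$ says precisely that $n(z_j)=w_jm(z_j)$.

Consider the rational function $n(z)n(-z^*)^*-m(z)m(-z^*)^*$. Its residue at $z_j$ is $y_j^*[n(z_j)-w_jm(z_j)]=0$, and by symmetry it has no pole at $-z_j^*$ either. It vanishes at infinity, so it is zero. Thus $n/m$ has unit modulus on the imaginary axis, equals one at infinity, and has degree at most $N$. It is therefore a ratio $f_c/f_s$ of Blaschke products without common zeros, with $n_c+n_s\le N$.

This ratio takes the values $w_j$ provided that all $m(z_j)\neq0$. That condition and the invertibility of $P(w)$ both hold at $w=0$, so they fail only on a proper real-algebraic subset of $\mathbb C^N$. Outside this subset we have the following result.

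*For a generic task, the least number of solitons in a regular operation is exactly $N$. Of these, $\nu_+$ are control solitons and $\nu_-$ are signal solitons. Their parameters are, respectively, the zeros and the poles of $n/m$ in $\operatorname{Re}z>0$.*

As an example take $z_1=1$, $z_2=2$ and $w=(1/2,2)$, which moves two imprints in opposite directions. Then $P=\operatorname{diag}(3/8,-3/4)$, $y_1=y_2=4/3$, and

$$
\frac nm=\frac{3z^2+z-6}{3z^2-z-6}.
$$

The task takes a control soliton with $\zeta=(\sqrt{73}-1)/6$ and a signal soliton with $\zeta=(\sqrt{73}+1)/6$.

Addressing a single imprint is not a generic task. Let $N\ge2$ and $w=(w_1,1,\dots,1)$, with $w_1\ne1$. The nonconstant function $f_c/f_s$ equals one at $z_2,\dots,z_N$, at their mirror images $-z_k^*$, and at infinity. Its degree is thus at least $2N-1$.

To attain this degree, let $q(z)=\prod_{k\ge2}(z-z_k)(z+z_k^*)$, which is real on the imaginary axis. Let $p$ be the polynomial of degree at most $2N-1$ with

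$$
p(z_1)=\frac{1+w_1}{1-w_1}\,q(z_1),\qquad p(-z_j^*)=-p(z_j)^*\quad(j=1,\dots,N),
$$

and with nonzero values at $z_2,\dots,z_N$. By uniqueness of polynomial interpolation, $p$ is imaginary on the imaginary axis. Lagrange's formula shows that the coefficient of $z^{2N-1}$ is a nonconstant real-affine function of $p(z_2)$, so we can make it nonzero. Then $f_c/f_s=(p-q)/(p+q)$ has unit modulus on the axis, equals one at infinity, and takes the values $w_j$.

*For $N\geq2$, the least number of solitons in a regular operation that changes exactly one of the $\alpha_j$ is $2N-1$.*

Regularity matters in this count. The pair $f_s=f_c=b_{z_1}$ also satisfies Eq. (20), but it does so for every $w_1$ and hence does not define a displacement.

## VI. Optimal control

### A. Minimum fluence

We return to pulses of arbitrary shape in both fields. With $u_j=f_s(z_j)$, Eqs. (14) and (20) show that every operation has fluence at least

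$$
\boxed{\,\mathcal E_{\min}(w)=\min_{u\in\mathbb C^N}\,[F(u)+F(wu)].\,} \tag{24}
$$

By the three properties of $F$, this convex problem has a unique minimizer $u^\circ$.

If $u^\circ$ has no zero entry, take the minimal interpolants of $u^\circ$ and $wu^\circ$. They have no common factor, since canceling it would lower the fluence. Section V B then gives an operation that attains the bound.

Otherwise, use $u=(1-t)u^\circ+t\epsilon\mathbf 1$, with $\epsilon$ as in Sec. V B. For small $t>0$ this vector has no zero entry, and by convexity its cost tends to $\mathcal E_{\min}$ as $t\to0$. Canceling common factors of its two interpolants can only reduce that cost. We have proved the following.

*The infimum of the fluence over all operations that perform the task $w$ is $\mathcal E_{\min}(w)$. Regular operations with at most $N$ signal and $N$ control solitons come arbitrarily close to it, and attain it whenever $u^\circ$ has no zero entry.*

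The choice $u=0$ gives a bound valid for every task,

$$
\mathcal E_{\min}(w)\le16\sum_j\operatorname{Re}z_j. \tag{25}
$$

This is twice the fluence of the stored solitons. It is sharp, because for $w=-\mathbf 1$ convexity gives $F(u)+F(-u)\ge2F(0)$. No task is more expensive than reversing all the phases without moving anything.

### B. When the signal field helps

Suppose that $P(w)>0$, so that control pulses can perform the task. It may still be cheaper to add signal light. Take $y$, $n$ and $m$ from Eqs. (15) and (16) at $u=w$. Differentiating Eq. (22) gives

$$
\delta F=-8\operatorname{Re}\sum_jy_j^*\,m(z_j)\,\delta w_j .
$$

Convexity and $n(z_j)=w_jm(z_j)$ then imply

$$
F(wu)\ge F(w)+8\operatorname{Re}\sum_jy_j^*\,n(z_j)(1-u_j). \tag{26}
$$

The function $1-f_s$ has nonnegative real part and is $O(1/z)$ as $z\to+\infty$. By the Herglotz-Nevanlinna representation [18] it equals $\int d\sigma(\omega)/(z-i\omega)$, for a positive measure $\sigma$ of total mass $\mathcal E(f_s)/4$. The partial fractions of $n(z)n(-z^*)^*$ give, for real $\omega$,

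$$
|n(i\omega)|^2=1-2\operatorname{Re}\sum_j\frac{y_j^*\,n(z_j)}{z_j-i\omega}.
$$

Inserting both formulas in Eq. (26), we find that every operation obeys

$$
\mathcal E\ge F(w)+4\int\left[2-|n(i\omega)|^2\right]d\sigma(\omega).
$$

Conversely, take a weak signal soliton $f_s=b_{\epsilon+i\omega}$ and the corresponding minimal $f_c$. Equation (26) is then an equality to first order, and the fluence is $F(w)+8\epsilon[2-|n(i\omega)|^2]+O(\epsilon^2)$.

*For $P(w)>0$, the closed form (22) is the minimum over all operations if and only if $|n(i\omega)|^2\le2$ for every real $\omega$.*

For one resonant imprint displaced by a sech control pulse of duration $\tau$, we have $n(z)=(z-1/\tau)/(z+1/\tau_1)$. The forward displacement of Refs. [9,11] is therefore the cheapest way to reach its final state exactly when $\tau\ge\tau_1/\sqrt2$.

### C. Finite media

The derivation of Eq. (20) used arbitrarily large $|Z|$, so we must ask whether a finite medium allows cheaper operations. Consider an operation defined only on $|Z|\le L$ that turns $\rho_\alpha$ into $\rho_{\alpha'}$ there. Fix $0<\kappa'<\kappa$ and put $\varepsilon=e^{-\kappa'L}$. Draw small disjoint circles around the $z_j$ on which $\operatorname{Re}\gamma\ge\kappa'$. The constants below depend on the registers and on $\kappa'$, but not on $L$ or on the pulses.

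Equation (19) still holds in the medium. Evaluating it at $Z=\mp L$ gives $C_{12},C_{21}=O(\varepsilon)$ on the circles. Define $f_s=A_{11}(-L,\cdot)$ and $f_c=A_{22}(-L,\cdot)$. By Eq. (11) they belong to $\mathcal S$, and $\mathcal E(f_s)+\mathcal E(f_c)$ is the incident fluence. Equation (18) now gives $C=\operatorname{diag}(f_s,f_c)+O(\varepsilon)$ on the circles.

At $Z=0$, the analytic function $AD_\alpha-D_{\alpha'}\operatorname{diag}(f_s,f_c)$ is therefore $O(\varepsilon)$ on the circles. By the maximum principle it is also $O(\varepsilon)$ at each $z_j$. Applied there to $v_j$, it equals $-\alpha_jr_jD_{\alpha'}(0,z_j)|2\rangle$, where

$$
r_j=f_c(z_j)-w_ju_j,\qquad u_j=f_s(z_j).
$$

Since $|2\rangle$ is not a multiple of $v_j'$, we get $r_j=O(\varepsilon)$.

The fluence is at least $F(u)+F(wu+r)$. Fix a ball around the origin on which $F\le M$. For large $L$ there is a $t=O(\varepsilon)$ in $(0,1)$ such that $-(1-t)r/t$ lies in this ball. Convexity gives

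$$
\mathcal E_{\min}\le F\big((1-t)u\big)+F\big((1-t)wu\big)\le(1-t)\,\mathcal E+2tM .
$$

In the other direction, the operations of Sec. VI A can be restricted to the finite medium without changing their fluence.

*In the medium $|Z|\le L$, the infimum of the fluence lies between $\mathcal E_{\min}(w)-O(e^{-\kappa'L})$ and $\mathcal E_{\min}(w)$.*

## VII. Conclusions

The separation of imprints assumed in earlier work is not needed for their storage or control. Any register of $N$ imprints can be taken exactly to any other with the same spectral parameters, by incident pulses that depend only on the desired shifts of location and phase. Because the displacement rule applies to all operations, it also gives limits that no pulse shaping can overcome. Control pulses alone are restricted by the positivity of a Pick matrix. When both fields are used, the least fluence is the value of a convex problem in $N$ complex variables and never exceeds twice the fluence of the stored solitons.

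These results hold within the integrable model, which has equal couplings and no relaxation. The stored pulses must differ in duration or carrier frequency. The bounds refer to reaching the target exactly, and the soliton counts refer to regular operations. Identical stored pulses, and the trade-off between fluence and fidelity under spontaneous emission, are not treated here.

## References

1. S. L. McCall and E. L. Hahn, Phys. Rev. **183**, 457 (1969).
2. A. V. Gorshkov, A. André, M. Fleischhauer, A. S. Sørensen, and M. D. Lukin, Phys. Rev. Lett. **98**, 123601 (2007).
3. Q-H. Park and H. J. Shin, Phys. Rev. A **57**, 4643 (1998).
4. B. D. Clader and J. H. Eberly, Phys. Rev. A **76**, 053812 (2007).
5. S. Chakravarty, B. Prinari, and M. J. Ablowitz, Physica D **278–279**, 58 (2014).
6. R. K. Vaduganathan, P. K. Panigrahi, and B. A. Malomed, "Multi-soliton propagation and interaction in Λ-type EIT media: an integrable approach," arXiv:2510.16364.
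7. A. V. Rybin, I. P. Vadeiko, and A. R. Bishop, "Driving the slow-light soliton by controlling laser field," arXiv:quant-ph/0412111; "Theory of slow-light solitons," arXiv:quant-ph/0504096.
8. W. P. Beeker, C. J. Lee, E. Can, and K.-J. Boller, Phys. Rev. A **82**, 053839 (2010).
9. E. Groves, B. D. Clader, and J. H. Eberly, J. Phys. B **46**, 224005 (2013).
10. R. Gutiérrez-Cuevas and J. H. Eberly, Phys. Rev. A **92**, 033804 (2015); "Vector-soliton storage and three-pulse-area theorem," arXiv:1802.08896.
11. R. Gutiérrez-Cuevas and J. H. Eberly, "Multipulse storage and manipulation via solitonic solutions," arXiv:1605.04215.
12. J. L. Cieśliński, J. Phys. A **42**, 404003 (2009).
13. G. Pick, Math. Ann. **77**, 7 (1916).
14. J. Agler, Z. A. Lykova, and N. J. Young, "Finite Blaschke products and the construction of rational Γ-inner functions," arXiv:1505.02415.
15. J. Agler, J. A. Ball, and J. E. McCarthy, "The Takagi problem on the disk and bidisk," arXiv:1208.2704.
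16. C. L. Epstein, J. Magn. Reson. **167**, 185 (2004).
17. M. S. P. Eastham, *The Asymptotic Solution of Linear Differential Systems* (Clarendon, 1989), Chap. 1.
18. N. I. Akhiezer, *The Classical Moment Problem* (Oliver and Boyd, 1965), Chap. 3.
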